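\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\A}{\mathbb{A}(X)}
\newcommand{\Pre}{\mathbb{P}(X)}
\newcommand{\Po}{\mathbb{P}^{\ast}(X)}
\newcommand{\Pt}{\mathbb{P}_{\mathrm{total}}(X)}
\newcommand{\Lin}{\mathbb{L}(X)}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\es}{\varnothing}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{exa}[1]{\par\medskip\noindent\textit{Example #1.}\ }{\ $\Vert$\par\medskip}

\begin{document}
\title[Betweenness and Top-Difference Semimetrics]{Betweenness and Top-Difference Semimetrics for Preference Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nishimura and Ok characterized the top-difference semimetrics on the acyclic orders of a finite set by an additivity axiom and two further postulates. We find all semimetrics that satisfy the additivity axiom alone; they are parametrized by polymatroids. Additivity along choice betweenness yields the same description on total preorders, and does so on partial orders exactly when there are at most five alternatives. On each of these domains, and for any number of alternatives, additivity and negative type together characterize the weighted sums of differences in choice across menus. Finally, we extend this characterization to continuous acyclic or partial orders on any locally compact, second countable space of alternatives.
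\end{abstract}
\maketitle

\section{Introduction}

To compare the preferences of several individuals, or to seek a compromise among them, one needs a distance between preference relations. The classical distance of Kemeny and Snell \cite{KS} and Bogart \cite{Bo} counts disagreements over pairs. Nishimura and Ok \cite{NO} proposed to count disagreements in choice instead. Let $X$ be a finite set of alternatives, and let $M(S,\succsim)$ be the set of $\succsim$-maximal elements of a menu $S\subseteq X$. For a positive measure $\mu$ on $X$, their \textit{$\mu$-top-difference semimetric} is
\[
D^{\mu}(\succsim,\trianglerighteq):=\sum_{S\subseteq X}\mu\big(M(S,\succsim)\triangle M(S,\trianglerighteq)\big).
\]
We write $D$ when $\mu$ is the counting measure.

The main theorem of \cite{NO} (Theorem 3.1 there) says that the $D^\mu$ are the only semimetrics on the acyclic orders of $X$ that satisfy three postulates.\footnote{We follow the numbering of the arXiv version of \cite{NO}. Its Axiom 2 is a normalization that singles out $D$.} Axiom 1 asks that distances add up along certain chains of elementary perturbations. Axiom 3 prescribes the size of every such perturbation by means of explicit powers of 2. Axiom 4 identifies indifference with incomparability.

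This leaves three questions. What does additivity imply when no sizes are prescribed? Is there a characterization that refers only to transitive preferences? And what can be said when $X$ is infinite, a problem posed at the end of \cite{NO}? The next example shows that the first question has a rich answer.

\begin{exa}{1.1}
Some menus are met more often than others, and the importance of an alternative may depend on the menu. So let $\bmu=(\mu_S)$ assign a positive measure on $S$ to each menu $S$, and put
\begin{equation}\label{menu}
D^{\bmu}(\succsim,\trianglerighteq):=\sum_{S}\mu_S\big(M(S,\succsim)\triangle M(S,\trianglerighteq)\big).
\end{equation}
All of these \textit{menu-weighted} semimetrics satisfy Axioms 1 and 4. They include $D^\mu$ and, by charging only doubletons, the Kemeny-Snell-Bogart distance between asymmetric parts. We shall see that they do not exhaust the solutions of Axioms 1 and 4 once $|X|\geq4$.
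\end{exa}

In Section 3 we determine every semimetric that satisfies Axiom 1, with no other hypothesis (Theorem 3.1). One consequence is that Axiom 4 is redundant in the theorem of \cite{NO}. We then state additivity in a form that makes sense on any domain of preferences, and solve it on total preorders (Theorem 3.2). Next we show that one qualitative condition, negative type, separates the menu-weighted semimetrics from the other solutions. This holds on acyclic orders, preorders, partial orders and total preorders alike (Theorem 3.3).

Section 4 examines the limits of these results. On partial orders, additivity alone gives the same answer if and only if $|X|\leq5$, and for $|X|\geq 6$ the theorem of \cite{NO} itself fails on that domain. On linear orders there are additional solutions, all of which we find. In Section 5 we extend Theorem 3.3 to continuous acyclic or partial orders on spaces such as $\mathbb{R}^k$, where the weights become a measure on closed menus (Theorem 5.1).

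Menu weights are not new. Baldiga and Green \cite{BG} measure the distance between two rankings by the probability that they choose differently from a random menu, and Klamler \cite{Kl} axiomatizes the unweighted distance on choice functions. The closest work after \cite{NO} is that of Aveni, Crippa and Principi \cite{ACP}. They work with linear orders on a finite set, and characterize the case $\mu_S=\beta_{|S|}\mu$ of \eqref{menu} by combining betweenness and separability axioms. Two of our tools are also classical: the metrics that submodular functions induce on lattices \cite{Mo}, and the link between negative definite and completely alternating functions \cite{BCR}.

\section{Preliminaries}

\subsection{Order-Theoretic Terminology}

Except in Section 5, $X$ is a finite set with $n\geq2$ elements. A \textit{menu} is a subset of $X$ with at least two elements. We write $U+a$ and $U-a$ for $U\cup\{a\}$ and $U\setminus\{a\}$. A \textit{semimetric} is like a metric, except that it may vanish at distinct points.

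An \textit{acyclic order} is a reflexive relation on $X$ whose asymmetric part has no cycles. The set of these is $\A$. Its subsets of preorders, total preorders, partial orders and linear orders are $\Pre$, $\Pt$, $\Po$ and $\Lin$. We record an acyclic order as a pair $(P,I)$, where $P$ is its asymmetric part and $I$ is its set of indifferent doubletons. Here $I$ can be any set of doubletons not ranked by $P$; we call such a set \textit{compatible} with $P$. When $I$ plays no role we write only $P$. We put
\[
P(x):=\{a:a\,P\,x\}\qquad\text{and}\qquad P|V:=P\cap(X\times V),
\]
so that $M(S,P)=\{x\in S:S\cap P(x)=\es\}$. If $P$ is transitive, so is $P|V$. A total preorder is written as the list of its indifference classes from the top down, with empty entries ignored.

\subsection{Perturbations and Betweenness}

Following \cite{NO}, a \textit{one-step perturbation of $(P,I)$ toward $(Q,J)$} is either
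\begin{itemize}
\item an \textit{addition} $(P+(a,b),I-\{a,b\})$, where $(a,b)\in Q\setminus P$ and $P+(a,b)$ is acyclic; or
\item a \textit{deletion} $(P-(a,b),I)$, where $(a,b)\in P\setminus Q$ and $Q(b)\subseteq P(b)$.
\end{itemize}
Each reduces $|P\triangle Q|$ by one. The next fact is essentially \cite[Theorem 2.2]{NO}.

\begin{stmt}{Lemma 2.1}
If $P\neq Q$, there is a one-step perturbation of $(P,I)$ toward $(Q,J)$.
\end{stmt}

\begin{proof}
List $X$ so that $a$ precedes $b$ whenever $a\,Q\,b$, and let $b$ be the first element with $P(b)\neq Q(b)$. If $Q(b)\subseteq P(b)$, a deletion is available. Otherwise take $a\in Q(b)\setminus P(b)$. The set of predecessors of $b$ contains $a$, and contains $P(y)=Q(y)$ along with each of its members $y$. So no $P$-path leads from $b$ to $a$, and $(a,b)$ can be added.
\end{proof}

We say that $R$ is \textit{between} $P$ and $Q$ if, for every finite menu $S$,
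\[
M(S,P)\cap M(S,Q)\subseteq M(S,R)\subseteq M(S,P)\cup M(S,Q).
\]
For $D$, the \textit{defect} $D(P,R)+D(R,Q)-D(P,Q)$ is twice the number of pairs $(S,x)$ at which one of these inclusions fails. Moreover $D(P,Q)>0$ if $P\neq Q$. We can therefore argue by induction on $D(P,Q)$ whenever a third relation lies between $P$ and $Q$.

\begin{stmt}{Lemma 2.2}
$R$ is between $P$ and $Q$ if, and only if, for every $x$, the set $R(x)$ is contained in $P(x)\cup Q(x)$ and contains $P(x)$ or $Q(x)$.
\end{stmt}

\begin{proof}
Sufficiency follows from the formula for $M(S,P)$. If $a\in R(x)\setminus(P(x)\cup Q(x))$, the first inclusion fails at $\{x,a\}$. If $a\in P(x)\setminus R(x)$ and $b\in Q(x)\setminus R(x)$, the second fails at $\{x,a,b\}$.
\end{proof}

In particular, $R$ is between $P$ and $Q$ if $P\subseteq R\subseteq Q$, or if it is a one-step perturbation of $P$ toward $Q$.

\subsection{Distances Induced by Set Functions}

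A \textit{system} is a family $f=(f_x)_{x\in X}$ of functions $f_x:2^{X-x}\to\mathbb{R}$ with $f_x(\es)=0$. It is \textit{polymatroidal} if each $f_x$ is increasing and submodular. We define
\[
d_f(P,Q):=\sum_{x\in X}\big[2f_x(P(x)\cup Q(x))-f_x(P(x))-f_x(Q(x))\big].
\]
By M\"obius inversion, the formula
\begin{equation}\label{mob}
f_x(U)=\sum_{S\ni x,\ S\cap U\neq\es}\mu_S(\{x\})
\end{equation}
defines a bijection between systems and families $\bmu$ of \textit{signed} measures on menus. Under this bijection $d_f=D^{\bmu}$.

For any distance $d$, distinct $a,x$, and $U\subseteq X\setminus\{a,x\}$, the \textit{cost of breaking a tie} is
\[
\tau(U;a,x):=d\big((U,\{a,x\},W),\,(U,\{a\},\{x\},W)\big),
\]
where $W$ consists of the remaining alternatives. For $d_f$ this equals $f_x(U+a)-f_x(U)$.

Finally, $d$ is of \textit{negative type} if $\sum_{i,j}c_ic_jd(P_i,P_j)\leq0$ for any finitely many $P_i$ and reals $c_i$ with sum zero. By Schoenberg's theorem \cite{Sch}, this holds if and only if $d(P,Q)=\Vert\phi(P)-\phi(Q)\Vert^2$ for some map $\phi$ into a real Hilbert space.

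\begin{stmt}{Lemma 2.3}
Let $f$ be a system. Then $d_f(P,Q)=d_f(P,R)+d_f(R,Q)$ whenever $R$ is between $P$ and $Q$. Moreover, on any domain that includes the asymmetric parts of all total preorders:
\begin{enumerate}
\item[(a)] $d_f$ determines $f$, and is a semimetric if and only if $f$ is polymatroidal;
\item[(b)] $d_f$ is of negative type if and only if every $\mu_S$ in \eqref{mob} is positive.
\end{enumerate}
\end{stmt}

\begin{proof}
The defect of $d_f$ at $(P,R,Q)$ is
\[
2\sum_x\big[f_x(P(x)\cup R(x))+f_x(R(x)\cup Q(x))-f_x(R(x))-f_x(P(x)\cup Q(x))\big].
\]
Each bracket vanishes under the condition of Lemma 2.2.

(a) If $f$ is polymatroidal, then $d_f\geq 0$. By submodularity and monotonicity, the first two terms of each bracket add up to at least $f_x(P(x)\cup Q(x))+f_x(R(x))$, so $d_f$ is a semimetric. For the converse, the costs $\tau$ determine $f$, and their nonnegativity makes each $f_x$ increasing. Now take
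\[
P=(U,\{a\},\{b,x\},W),\quad R=(U,\{a,b,x\},W),\quad Q=(U,\{b\},\{a,x\},W).
\]
All brackets vanish except that of $x$, which is $f_x(U+a)+f_x(U+b)-f_x(U)-f_x(U+a+b)$. So the triangle inequality gives submodularity.

(b) For $x\in S$, let $\chi_{S,x}(P)$ be 1 if $S\cap P(x)\neq\es$, and 0 otherwise. If $\sum_P c_P=0$, then
\[
\sum_{P,Q}c_Pc_Qd_f(P,Q)=-2\sum_{S}\sum_{x\in S}\mu_S(\{x\})\Big(\sum_Pc_P\chi_{S,x}(P)\Big)^2.
\]
This proves sufficiency. For necessity it is enough that the $\chi_{S,x}$ and the constant 1 be linearly independent, for then $c$ can be chosen to isolate any one term. By \eqref{mob}, a linear relation among them reads $c_0+\sum_xh_x(P(x))=0$ for a system $h$. Taking $P=\es$ gives $c_0=0$. Comparing the two preorders in the definition of $\tau$ gives $h_x(U+a)=h_x(U)$. Thus $h=0$, and the relation is trivial.
\end{proof}

\section{Additive Semimetrics for Preferences}

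\subsection{Axioms}

We first recall the postulates of \cite{NO} for a semimetric $d$ on $\A$.

\begin{stmt}{Axiom 1}
If $\succsim_0$ is a one-step perturbation of $\succsim$ toward $\trianglerighteq$, then $d(\succsim,\trianglerighteq)=d(\succsim,\succsim_0)+d(\succsim_0,\trianglerighteq)$.
\end{stmt}

\textit{Axiom 3} says that adding $(a,b)$ to $(P,I)$ costs $2^{n-2-|P(b)|}c_{ab}$, and deleting it costs $2^{n-1-|P(b)|}c_{ab}$. Here $c_{ab}$ is the distance between two particular partial orders, which depend only on $a$ and $b$. \textit{Axiom 4} says that orders with the same asymmetric part are at distance zero.

One-step perturbations need not preserve transitivity. On a general domain $\DD\subseteq\A$ we therefore apply the additivity postulate of \cite{KS} to choices, in the spirit of \cite{Kl}.

\begin{stmt}{Axiom B}
If $P,Q,R\in\DD$ and $R$ is between $P$ and $Q$, then $d(P,Q)=d(P,R)+d(R,Q)$.
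\end{stmt}

Any order with asymmetric part $P$ is between $P$ and $P$. So Axiom B implies Axiom 4, and under it we may identify orders with their asymmetric parts. In particular, $\Pre$ and $\Po$ then pose the same problem.

The next axiom says that two groups of equal size are, on average, at least as far from each other as they are dispersed within themselves.

\begin{stmt}{Axiom N}
For any $P_1,\dots,P_k,Q_1,\dots,Q_k\in\DD$,
\[
2\sum_{i,j}d(P_i,Q_j)\geq\sum_{i,j}d(P_i,P_j)+\sum_{i,j}d(Q_i,Q_j).
\]
\end{stmt}

As repetitions are allowed, this is equivalent to negative type. Our last axiom is a special case of Axiom 3, and serves only to recover $D^\mu$. It says that a tie matters half as much when one more alternative is ranked above it.

\begin{stmt}{Axiom H}
$\tau(U;a,x)=2\tau(U+c;a,x)$ for all distinct $a,c,x\notin U$.
\end{stmt}

\subsection{Characterization Theorems}

We begin with the general solution of Axiom 1.

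\begin{stmt}{Theorem 3.1}
A function $d$ on $\A\times\A$ is a semimetric that satisfies Axiom 1 if, and only if,
\begin{equation}\label{gen}
d\big((P,I),(Q,J)\big)=d_f(P,Q)+g(I)+g(J)-2g(I\cap J),
\end{equation}
where $f$ is a polymatroidal system and $g$ is an increasing supermodular function on sets of doubletons with $g(\es)=0$. Both $f$ and $g$ are unique.
\end{stmt}

The first term of \eqref{gen} is also all that can arise among total preorders.

\begin{stmt}{Theorem 3.2}
A semimetric on $\A$, or on $\Pt$, satisfies Axiom B if, and only if, it equals $d_f$ for a (unique) polymatroidal system $f$.
\end{stmt}

Adding Axiom N produces menu weights.

\begin{stmt}{Theorem 3.3}
Let $\DD$ be any of $\A$, $\Pre$, $\Po$ and $\Pt$. A semimetric on $\DD$ satisfies Axioms B and N if, and only if, it equals $D^{\bmu}$ for a (unique) family $\bmu$ of positive measures on menus.
\end{stmt}

The theorem of \cite{NO} now follows from weaker hypotheses, and extends to transitive domains.

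\begin{stmt}{Corollary 3.4}
On $\A$, Axioms 1 and 3 imply Axiom 4, and Axioms 1 and 4 together are equivalent to Axiom B. The semimetrics $D^\mu$ are characterized by Axioms B and H on $\A$ and on $\Pt$, and by Axioms B, N and H on $\Pre$ and on $\Po$.
\end{stmt}

\begin{exa}{3.1}
Axiom N cannot be dropped from Theorem 3.3 when $n\geq4$. Take distinct $x,a,b,c$, put $f_x(U):=\min\{2,|U\cap\{a,b,c\}|\}$, and let the other $f_y$ vanish. This system is polymatroidal. But \eqref{mob} gives $x$ the weight $1$ in each of the three tripletons $S$ with $x\in S\subseteq\{x,a,b,c\}$, and the weight $-1$ in $\{x,a,b,c\}$.
\end{exa}

The rest of this section contains the proofs.

\begin{proof}[Proof of Theorem 3.1]
Write $d^g(I,J):=g(I)+g(J)-2g(I\cap J)$. For any system $f$ and any $g$, the function $d_f+d^g$ satisfies the identity in Axiom 1. For $d_f$ this is Lemma 2.3. For $d^g$, note that a perturbation toward $(Q,J)$ can only remove from $I$ a doubleton $e\notin J$, and then $d^g(I,J)=d^g(I,I-e)+d^g(I-e,J)$.

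The defect of $d^g$ at $(I,K,J)$ is $2[g(K)+g(I\cap J)-g(I\cap K)-g(J\cap K)]$. This is nonnegative if $g$ is increasing and supermodular. Conversely, if $d^g$ is a semimetric, then $g$ is increasing, and taking $K=I\cup J$ shows that it is supermodular. Now consider \eqref{gen} with $I=J=\es$, and with $P=Q=\es$. In view of Lemma 2.3(a), it remains only to show that a semimetric $d$ satisfying Axiom 1 has the form \eqref{gen} for some system $f$ and some $g$.

\textit{Step 1: No indifferences.} In this step all indifference sets are empty. Put $F(P):=d(\es,P)$ and $f_x(U):=F(U\times\{x\})$. If $P\subseteq Q$, we can reach $P$ from $\es$ by additions that are directed toward both $P$ and $Q$. Hence $d(P,Q)=F(Q)-F(P)$.

Let $P_1=P+(a,b)$ and $P_2=P+(a',b')$, where both pairs are new, $b\neq b'$, and $P_1\cup P_2$ is acyclic. Both $P_1\cup P_2$ and $P$ are one-step perturbations of $P_1$ toward $P_2$, so
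\[
2F(P_1\cup P_2)-F(P_1)-F(P_2)=d(P_1,P_2)=F(P_1)+F(P_2)-2F(P).
\]
That is, $F(P_1\cup P_2)-F(P_2)=F(P_1)-F(P)$. The cost of adding $(a,b)$ is therefore unchanged when we remove pairs whose second coordinate is not $b$. Removing all of them, we get
\[
d(P,P+(a,b))=f_b(P(b)+a)-f_b(P(b))=d_f(P,P+(a,b)).
\]

\textit{Step 2: Indifferences.} Put $\rho_P(I,J):=d((P,I),(P,J))$. Let $P'=P+(a,b)\neq P$ be acyclic, and let $e:=\{a,b\}$. Take $I$ compatible with $P'$ and $J$ compatible with $P$, and put $w(I):=d((P,I),(P',I))$. We compute the distance between $(P',I)$ and $(P,J)$ by a deletion from the former, and by an addition to the latter:
\begin{equation}\label{two}
w(I)+\rho_P(I,J)=d\big((P,J),(P',J-e)\big)+\rho_{P'}(I,J-e).
\end{equation}
If $e\notin J$, this reads $w(I)+\rho_P(I,J)=w(J)+\rho_{P'}(I,J)$. Exchanging $I$ and $J$ shows that $w(I)=w(J)$ and $\rho_P(I,J)=\rho_{P'}(I,J)$. Thus $w(I)=w(\es)=d_f(P,P')$, and by induction every $\rho_P$ is a restriction of $\rho:=\rho_\es$.

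Now let $e\in J$. Taking $I=J-e$ in \eqref{two} gives
\[
d\big((P,J),(P',J-e)\big)=d_f(P,P')+\rho(J,J-e).
\]
Substituting this back, with $P=\es$, we find
\[
\rho(I,J)=\rho(I,J-e)+\rho(J-e,J)\qquad\text{whenever }e\in J\setminus I.
\]
Put $g(J):=\rho(\es,J)$. The case $I=\es$ gives $\rho(J-e,J)=g(J)-g(J-e)$. Removing the elements of $J\setminus I$ one at a time, and then those of $I\setminus J$, yields $\rho=d^g$.

\textit{Step 3.} We have shown that $d$ and $d_f+d^g$ agree on every addition and deletion, and on all pairs with the same asymmetric part. Both satisfy the identity in Axiom 1. By Lemma 2.1 and induction on $|P\triangle Q|$, they are equal.
\end{proof}

For the other results we need a simple observation. Call $(P,Q;R,T)$ a \textit{rectangle} if $\{P(x),Q(x)\}=\{R(x),T(x)\}$ for every $x$.

\begin{stmt}{Lemma 3.5}
Let $d$ satisfy Axiom B, and let $(P,Q;R,T)$ be a rectangle in $\DD$. Then $d(P,R)=d(T,Q)$. If $d(\cdot,\cdot)=\Vert\phi(\cdot)-\phi(\cdot)\Vert^2$, then also $\phi(P)+\phi(Q)=\phi(R)+\phi(T)$.
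\end{stmt}

\begin{proof}
Let $p,q,r,s$ be the distances $d(P,R)$, $d(R,Q)$, $d(Q,T)$, $d(T,P)$. By Lemma 2.2, $d(P,Q)=p+q=r+s$ and $d(R,T)=p+s=q+r$. Hence $p=r$ and $q=s$. Finally,
\[
\Vert\phi(P)+\phi(Q)-\phi(R)-\phi(T)\Vert^2=p+q+r+s-d(P,Q)-d(R,T)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem 3.2]
By Lemma 2.3, we need only show that Axiom B implies $d=d_f$ for some system $f$. On $\A$, Axiom B implies Axioms 1 and 4, so Theorem 3.1 applies with $g=0$.

Consider $\Pt$, and write unions of disjoint sets by juxtaposition. Suppose we split a class $AB$ into $A$ above $B$, and let $U$ be the set of alternatives above $AB$. Two such splits that differ only in the ordering above and below $AB$ form a rectangle. So the cost of the split is a number $w_U(A,B)$.

Take disjoint $U,A,B,C$, the last three nonempty. We consider preorders that have $U$ on top and differ only in how they divide $ABC$, and we display only that part. Passing from $(ABC)$ to $(A,B,C)$ in two ways gives
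\begin{equation}\label{coc}
w_U(A,BC)+w_{UA}(B,C)=w_U(AB,C)+w_U(A,B).
\end{equation}
By Lemma 2.2, both $(ABC)$ and $(A,BC)$ are between $(AB,C)$ and $(AC,B)$. Also, $(A,B,C)$ is between $(AB,C)$ and $(A,BC)$, and likewise with $B$ and $C$ exchanged. Therefore
\[
w_U(AB,C)+w_U(AC,B)=w_U(A,B)+w_{UA}(B,C)+w_U(A,C)+w_{UA}(C,B).
\]
We eliminate the left side by \eqref{coc} and its counterpart with $B$ and $C$ exchanged. The result is
\[
w_U(A,BC)=w_U(A,B)+w_U(A,C).
\]
Then \eqref{coc} becomes $w_U(AB,C)=w_U(A,C)+w_{UA}(B,C)$. Put $f_x(A):=w_\es(A,\{x\})$ and $f_x(\es):=0$. The last two identities give
\[
w_U(A,B)=\sum_{x\in B}\big[f_x(UA)-f_x(U)\big],
\]
so $d$ and $d_f$ agree on every split.

Now take distinct total preorders $P$ and $Q$. Let $U$ be the union of their common initial classes, and $B$ the next class of $Q$. If some class $C$ of $P$ meets both $B$ and its complement, split it into $C\cap B$ above $C\setminus B$. This adds only pairs of $Q$. Otherwise $B$ is a union of classes of $P$, and one of these, say $C$, is not the first class after $U$. Merge $C$ with the class just above it. This changes only the sets $P(x)$ with $x\in C$, which shrink but still contain $U=Q(x)$.

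In either case we obtain an $R\neq P$ between $P$ and $Q$ with $d(P,R)=d_f(P,R)$. Induction on $D(P,Q)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 3.3]
By Lemma 2.3, it is again enough to show that $d=d_f$ for some system $f$. Theorem 3.2 does this on $\A$ and $\Pt$, so let $\DD=\Po$. Take a Schoenberg map $\phi$ with $\phi(\es)=0$. Axiom B says that
\begin{equation}\label{perp}
\phi(P)-\phi(R)\perp\phi(Q)-\phi(R)\qquad\text{whenever $R$ is between $P$ and $Q$.}
\end{equation}
Repeated use of the rectangles $(P,\es;P|(X-x),P|\{x\})$ gives $\phi(P)=\sum_x\phi(P|\{x\})$. For $x\neq y$, the relation $\es$ is between $P|\{x\}$ and $Q|\{y\}$, so their images are orthogonal. Hence
\[
d(P,Q)=\sum_xd(P(x)\times\{x\},Q(x)\times\{x\}).
\]
Put $f_x(U):=d(\es,U\times\{x\})$. The partial order $(U\cup V)\times\{x\}$ is between $U\times\{x\}$ and $V\times\{x\}$, and each of these is between $\es$ and $(U\cup V)\times\{x\}$. So their distance is $2f_x(U\cup V)-f_x(U)-f_x(V)$, as required.
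\end{proof}

\begin{proof}[Proof of Corollary 3.4]
Under Axiom 3, the cost of adding $(a,b)$ to $(\es,J)$ does not depend on $J$. By \eqref{gen}, this cost is $f_b(\{a\})+g(J)-g(J-\{a,b\})$. Thus $g=0$. Under Axiom 1, the condition $g=0$ is equivalent to Axiom 4, and also to Axiom B.

For $d_f$, Axiom H says that $f_x(U+a)-f_x(U)=2^{-|U|}f_x(\{a\})$. Computing $f_x(\{a,c\})$ in two ways shows that $f_x(\{a\})$ does not depend on $a$; call it $2^{n-2}\mu(\{x\})$. Then
\[
f_x(U)=(2^{n-1}-2^{n-1-|U|})\,\mu(\{x\}),
\]
which is the system of $D^\mu$ by \eqref{mob}. Conversely, this system satisfies Axiom H.
\end{proof}

\section{Partial Orders and Linear Orders}

\subsection{Partial Orders}

One might expect Theorem 3.2 to hold on $\Po$ as well. This is so only for small $X$.

\begin{stmt}{Theorem 4.1}
If $n\leq5$, every semimetric on $\Po$ that satisfies Axiom B is of the form $d_f$. If $n\geq6$, there is a metric on $\Po$ that satisfies Axiom B and agrees with $D$ on all pairs $P\subseteq Q$, but is not of this form.
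\end{stmt}

This metric obeys every instance of Axioms 1, 3 and 4 that involves only partial orders. So the theorem of \cite{NO} cannot be restricted to $\Po$ when $n\geq6$. The positive part rests on the following fact.

\begin{stmt}{Lemma 4.2}
Let $n\leq5$, and let $P,Q\in\Po$ be such that neither contains the other. Then some partial order other than $P$ and $Q$ is between them.
\end{stmt}

\begin{proof}
Suppose not. Then no partial order that properly contains $P$, or is properly contained in it, is between $P$ and $Q$. Put $Z:=\{x:P(x)\neq Q(x)\}$.

Let $u$ be any $Q$-maximal element of $Z$. Then $Q(u)$ misses $Z$, so $P(y)\subseteq Q(u)$ for all $y\in Q(u)$. If $Q(u)\subseteq P(u)$, replacing $P(u)$ by $Q(u)$ would give a smaller partial order between $P$ and $Q$. So $Q(u)\not\subseteq P(u)$.

Let $Y:=\{u\}\cup\{z:u\,P\,z\}$. With respect to $P$, the set $Q(u)$ is closed upward and $Y$ is closed downward. They are disjoint because $u\notin Q(u)$. Hence $P\cup(Q(u)\times Y)$ is a partial order that properly contains $P$, and so it is not contained in $P\cup Q$. We thus find $t$ and $z$ with
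\[
t\notin Z,\quad t\,Q\,u\,P\,z,\quad(t,z)\notin P\cup Q.
\]
It follows that $(u,z)\notin Q$, so $z\in Z$. Symmetrically, for any $P$-maximal element $v$ of $Z$ there are $s\notin Z$ and $y\in Z$ with $s\,P\,v\,Q\,y$ and $(v,y)\notin P$.

If $X\setminus Z=\{t\}$, then $t$ is $P$-above every $P$-maximal element of $Z$, and hence above $z$. This is false, so $|Z|\leq3$.

Suppose first that we can choose $u=v$. Then $u,z,y$ are distinct, and $s\neq t$ because $s\,P\,z$. So $X=\{t,s,u,z,y\}$. None of $t,u,y$ lies in $Q(z)$, whence $Q(z)\subseteq\{s\}\subseteq P(z)-u$. None of $t,s,y$ is $P$-below $u$ and $P$-above $z$. Thus $P-(u,z)$ is a partial order between $P$ and $Q$, a contradiction.

Otherwise $u$ is not $P$-maximal in $Z$, and $u\neq v$. By maximality of $u$ and $v$, both $z$ and $y$ differ from $u$ and $v$. So $Z=\{u,v,z\}$ and $y=z$. The element of $Z$ that is $P$-above $u$ must be $v$. Then $v\,P\,u\,P\,z=y$, again a contradiction.
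\end{proof}

\begin{proof}[Proof of Theorem 4.1]
Let $n\leq5$, and put $f_x(U):=d(\es,U\times\{x\})$. The rectangles $(P,\es;P|(X-x),P|\{x\})$ give $d(\es,P)=\sum_xf_x(P(x))$. Hence $d=d_f$ on all pairs $P\subseteq Q$. Lemma 4.2 and induction on $D(P,Q)$ give $d=d_f$ everywhere.

Now let $n\geq6$, and take distinct $t_1,t_2,u_1,u_2,z_1,z_2$. Let $\mathcal{C}$ be the nonempty set of partial orders $P$ with
\[
P(u_i)=\{t_i\}\quad\text{and}\quad P(z_i)=\{t_i,u_i\},\qquad i=1,2.
\]
Define $\mathcal{C}'$ in the same way, with $u_1$ and $u_2$ exchanged. Put $\varepsilon(P,Q):=1$ if one of $P,Q$ lies in $\mathcal{C}$ and the other in $\mathcal{C}'$, and $\varepsilon(P,Q):=0$ otherwise. Let $R$ be between $P\in\mathcal{C}$ and $Q$. We make two observations.

First, if $Q\in\mathcal{C}'$, then $R\in\mathcal{C}\cup\mathcal{C}'$. Indeed, $R(u_j)$ is a nonempty subset of $\{t_1,t_2\}$, and $R(z_i)$ consists of $t_i$ and at least one $u_j$. By transitivity, $u_j\in R(z_i)$ forces $R(u_j)=\{t_i\}$. So $u_1$ and $u_2$ are matched one-to-one with $z_1$ and $z_2$, as claimed.

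Second, if $R\in\mathcal{C}'$, then $Q\in\mathcal{C}'$. Indeed, for $x\in\{u_1,u_2,z_1,z_2\}$ we have $P(x)\not\subseteq R(x)$, so Lemma 2.2 gives $R(x)\setminus P(x)\subseteq Q(x)\subseteq R(x)$. Hence $Q(u_{3-i})=\{t_i\}$ and $u_{3-i}\in Q(z_i)$. Transitivity then gives $Q(z_i)=R(z_i)$.

These observations and their symmetric counterparts show that $\varepsilon$ has zero defect whenever $R$ is between $P$ and $Q$. At any other triple, the defect of $D$ is at least 2 and that of $\varepsilon$ is at least $-1$. So $D+\varepsilon$ is a metric that satisfies Axiom B. It agrees with $D$ on nested pairs, and these determine the system of any $d_f$. As $\varepsilon\neq0$, it is not of the form $d_f$.
\end{proof}

\subsection{Linear Orders}

A linear order chooses a single element $P[S]$ from each menu $S$. This leaves room for a separate notion of dissimilarity within each menu.

\begin{stmt}{Theorem 4.3}
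A semimetric $d$ on $\Lin$ satisfies Axiom B if, and only if,
\begin{equation}\label{lin}
d(P,Q)=\sum_S\delta_S(P[S],Q[S])
\end{equation}
for (unique) symmetric functions $\delta_S:S\times S\to\mathbb{R}$ that vanish on the diagonal. Such a sum is a semimetric if and only if
\[
\sum_{\{a,b\}\subseteq S\subseteq T}\delta_S(a,b)\geq0\quad\text{and}\quad\sum_{\{a,b,c\}\subseteq S\subseteq T}\big[\delta_S(a,b)+\delta_S(b,c)-\delta_S(a,c)\big]\geq0
\]
for all $T\subseteq X$ and all distinct $a,b$ (respectively, $a,b,c$) in $T$.
\end{stmt}

\begin{proof}
Here $R$ is between $P$ and $Q$ exactly when $R[S]\in\{P[S],Q[S]\}$ for all $S$. So every sum \eqref{lin} is additive along betweenness.

Conversely, assume Axiom B. Swap two adjacent alternatives $a$ and $b$, and let $T$ consist of these two and everything below them. By Lemma 3.5, the cost of the swap depends only on $\{a,b\}$ and $T$. The swap changes the choice exactly in the menus $S$ with $\{a,b\}\subseteq S\subseteq T$. By M\"obius inversion, there are unique $\delta_S$ for which \eqref{lin} holds on all adjacent swaps.

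If $P\neq Q$, let $b$ be the first element of $Q$ after their common initial segment, and move $b$ up one place in $P$. In every affected menu the new choice is $b$, which is also the choice of $Q$. So the new order is between $P$ and $Q$, and \eqref{lin} follows by induction. This also shows that any two orders are joined by a chain of adjacent swaps along which any sum \eqref{lin} is additive.

The first inequality says that swaps have nonnegative cost. The second is the triangle inequality for three orders that begin $T$ with $abc$, $bac$ and $cba$, and otherwise agree. Both are therefore necessary. For sufficiency, the chains above reduce us to triples $(P,R,Q)$ in which $R$ arises from $P$ by moving $b$ up past $a$. The defect is then
\[
\sum_{\{a,b\}\subseteq S\subseteq T}\big[\delta_S(a,b)+\delta_S(b,Q[S])-\delta_S(a,Q[S])\big].
\]
Group the menus by $Q[S]$. Those with $Q[S]=b$ contribute zero. Those with $Q[S]=a$, if any, contribute twice a sum of the first kind. Those with $Q[S]=c$, for any other $c$, contribute a sum of the second kind.
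\end{proof}

The semimetrics $d_f$ correspond to $\delta_S(a,b)=\mu_S(\{a,b\})$ for $a\neq b$. When $n\geq4$ there are other solutions, even of negative type: let $\delta_X$ be the indicator of being separated by a fixed doubleton, and let the other $\delta_S$ vanish. On the other hand, uniqueness shows that Axiom B and invariance under relabeling force $\delta_S(a,b)$ to depend only on $|S|$ for $a\neq b$. These two conditions thus characterize the semimetrics of \cite{ACP} that use the counting measure.\footnote{The squares and hexagons of adjacent swaps behind this proof also appear in the work of Kumar \cite{Ku} on menu-choice experiments.}

\section{Infinite Alternative Spaces}

Now let $X$ be a locally compact, second countable Hausdorff space. Examples are the open and closed subsets of $\mathbb{R}^k$, and all countable discrete sets. Put $E:=\{(a,x)\in X\times X:a\neq x\}$. We identify a preference with its asymmetric part, and call it \textit{continuous} if this is open in $E$. Let $\DD$ be either the set of all continuous acyclic relations, or the set of all continuous transitive ones. Lemmas 2.2 and 3.5 remain valid, with the same proofs. We need one more axiom.

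\begin{stmt}{Axiom C}
If $P_1\subseteq P_2\subseteq\cdots$ in $\DD$ have union $P$, then $d(P_j,P)\to0$.
\end{stmt}

Let $\Omega$ be the set of pairs $(x,S)$, where $S$ is a closed menu and $x\in S$. For open $G\subseteq E$, put
\[
H(G):=\{(x,S)\in\Omega:S\cap G(x)\neq\es\},
\]
and give $\Omega$ the $\sigma$-algebra generated by these sets. A positive measure $m$ on $\Omega$ is \textit{admissible} if $m(H(P))<\infty$ for all $P\in\DD$. In that case we define
\[
D^m(P,Q):=m\{(x,S):x\in M(S,P)\triangle M(S,Q)\}=m(H(P)\triangle H(Q)).
\]
For finite $X$, this is \eqref{menu}.

\begin{stmt}{Theorem 5.1}
A semimetric on $\DD$ satisfies Axioms B, N and C if, and only if, it equals $D^m$ for a (unique) admissible measure $m$.
\end{stmt}

\begin{exa}{5.1}
Let $\mu$ and $\lambda$ be finite Borel measures on $X$. Draw $x$ according to $\mu$, and form $S$ by adjoining a Poisson sample with intensity $\lambda$, discarding the outcome $S=\{x\}$. Then
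\[
D^m(P,Q)=\int_X\big[e^{-\lambda(P(x))}+e^{-\lambda(Q(x))}-2e^{-\lambda(P(x)\cup Q(x))}\big]\,d\mu(x).
\]
If $X$ is finite and $\lambda$ is $\log2$ times the counting measure, this is $2^{1-n}D^\mu$. If $\mu$ and $\lambda$ have full support, it is positive whenever $P\triangle Q$ has nonempty interior. It then separates any two distinct continuous, locally nonsatiated total preorders. Indeed, if $(a,b)\in P\setminus Q$, then some $b'$ near $b$ satisfies $a\,P\,b'\,Q\,a$, and this is an open condition. In particular, it separates continuous quasi-linear preferences on $\mathbb{R}^2$, which the extension considered in \cite[Section 7]{NO} does not.
\end{exa}

The proof uses the theorem of Choquet \cite{Ch} and Matheron \cite{Ma}, in its form for locally finite measures \cite[Section 2.3]{SW}.

\begin{stmt}{The Choquet-Matheron Theorem}
Let $T$ be a real function on the compact subsets of a locally compact, second countable Hausdorff space. Suppose that $T(\es)=0$, that $T(K_j)\to T(K)$ whenever $K_j\downarrow K$, and that
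\begin{equation}\label{alt}
\sum_{L\subseteq\{1,\dots,k\}}(-1)^{|L|}\,T\Big(K_0\cup\bigcup_{i\in L}K_i\Big)\leq0
\end{equation}
for all $k\geq1$ and all compact $K_0,\dots,K_k$. Then there is a unique measure $\nu$ on the nonempty closed sets with $\nu\{C:C\cap K\neq\es\}=T(K)$ for all compact $K$. Its $\sigma$-algebra is generated by the sets $\{C:C\cap G\neq\es\}$ with $G$ open.
\end{stmt}

The obstacle to applying this directly is that $\DD$ is not closed under unions. It is so locally, however, and we shall glue the local pieces together in Hilbert space.

\begin{proof}[Proof of Theorem 5.1]
Let $m$ be admissible. By Lemma 2.2, betweenness implies $H(P)\cap H(Q)\subseteq H(R)\subseteq H(P)\cup H(Q)$, which gives Axiom B. The map $P\mapsto\mathbf{1}_{H(P)}\in L^2(m)$ gives Axiom N, and monotone convergence gives Axiom C.

Conversely, let $d$ satisfy the axioms. Take a Schoenberg map $\phi$ with $\phi(\es)=0$, whose range spans a dense subspace. Then \eqref{perp} holds.

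\textit{Step 1: Projections.} For open $V\subseteq X$, let $\pi_V$ be the orthogonal projection onto the closed span of $\{\phi(Q|V):Q\in\DD\}$. For any $P,Q\in\DD$, the relation $P|V$ is between $P$ and $Q|V$, and also between $P$ and $\es$. By \eqref{perp}, $\phi(P)-\phi(P|V)$ is orthogonal to $\phi(Q|V)$. Hence
\[
\pi_V\phi(P)=\phi(P|V).
\]
It follows that $\pi_X=1$ and $\pi_V\pi_W=\pi_{V\cap W}$. The rectangle $(P|(V\cup W),P|(V\cap W);P|V,P|W)$ gives $1-\pi_{V\cup W}=(1-\pi_V)(1-\pi_W)$. So, for any finite open cover $V_1,\dots,V_k$ of $X$, the operators
\[
p_i:=\pi_{V_i}\prod_{j<i}(1-\pi_{V_j})
\]
add up to the identity. Each $p_i$ is a linear combination of projections $\pi_V$ with $V\subseteq V_i$.

\textit{Step 2: Extension.} Let $\mathcal{G}$ be the family of open sets with compact closure in $E$. Call an open $V\subseteq X$ \textit{small} for $G\in\mathcal{G}$ if $G\cap(V\times V)=\es$. Then $G|V$ has no path of length two, so it and all its open subsets belong to $\DD$. Every point has a small neighborhood, and the complement of the compact set of second coordinates of $\overline{G}$ is small. Hence $X$ has a finite cover $V_1,\dots,V_k$ by small sets. Define
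\[
\Phi(G):=\sum_ip_i\,\phi(G|V_i).
\]
For every small $V$,
\[
\pi_V\Phi(G)=\sum_ip_i\,\phi(G|(V\cap V_i))=\sum_ip_i\pi_{V_i}\phi(G|V)=\phi(G|V).
\]
These equations determine $\Phi(G)$, because $\sum_i p_i\pi_{V_i}=1$. So $\Phi(G)$ does not depend on the cover, and $\Phi=\phi$ on $\mathcal{G}\cap\DD$. If $G_j\uparrow G$ in $\mathcal{G}$, then Axiom C, applied with a cover that is small for $G$, gives $\Phi(G_j)\to\Phi(G)$.

Property \eqref{perp} carries over to $\Phi$, with betweenness read as in Lemma 2.2. To see this, let $G_0$ be between $G_1$ and $G_2$, and put $\xi_r:=\Phi(G_r)-\Phi(G_0)$. If $V$ is small for $G_1\cup G_2$, then $G_0|V$ is between $G_1|V$ and $G_2|V$ in $\DD$. So $\langle\pi_V\xi_1,\xi_2\rangle=\langle\pi_V\xi_1,\pi_V\xi_2\rangle=0$. The identity is a linear combination of such $\pi_V$, and hence $\xi_1\perp\xi_2$.

Put $F(G):=\Vert\Phi(G)\Vert^2$. If $G\subseteq G'$, then $G$ is between $\es$ and $G'$, so $\Vert\Phi(G')-\Phi(G)\Vert^2=F(G')-F(G)$. In particular, $F$ is increasing. As $G\cup G'$ is always between $G$ and $G'$, we obtain
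\begin{equation}\label{ker}
\Vert\Phi(G)-\Phi(G')\Vert^2=2F(G\cup G')-F(G)-F(G')\qquad(G,G'\in\mathcal{G}).
\end{equation}

\textit{Step 3: A measure.} Take $G_0,\dots,G_k\in\mathcal{G}$ with $k\geq1$, and write $G_L:=G_0\cup\bigcup_{i\in L}G_i$. The signs $(-1)^{|L|}$ sum to zero, and $\sum_{J\cup J'=L}(-1)^{|J|+|J'|}=(-1)^{|L|}$. So \eqref{ker} gives
\[
0\leq\Big\Vert\sum_L(-1)^{|L|}\Phi(G_L)\Big\Vert^2=-\sum_L(-1)^{|L|}F(G_L).
\]
For compact $K\subseteq E$, put $T(K):=\inf\{F(G):K\subseteq G\in\mathcal{G}\}$. Letting each $G_i$ shrink along a neighborhood base of $K_i$ yields \eqref{alt}. If $K_j\downarrow K$, every neighborhood of $K$ contains some $K_j$, so $T(K_j)\to T(K)$. Let $\nu$ be given by the Choquet-Matheron theorem on $E$.

Any $G\in\mathcal{G}$ is an increasing union of sets $G_j\in\mathcal{G}$ with $\overline{G_j}\subseteq G$. Since $F(G_j)\leq T(\overline{G_j})\leq F(G)$ and $F(G_j)\to F(G)$, we have
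\[
\nu\{C:C\cap G\neq\es\}=F(G).
\]

\textit{Step 4: Menus.} If $V$ and $W$ are disjoint open sets, then $\es$ is between $G|V$ and $G|W$. By orthogonality and \eqref{ker}, $F(G|(V\cup W))=F(G|V)+F(G|W)$. So the closed sets that meet both $G|V$ and $G|W$ form a $\nu$-null set. Let $V$ and $W$ range over a countable base, and $G$ over a sequence increasing to $E$. The union of these null sets consists of all $C$ that have two distinct second coordinates.

The remaining $C$ are exactly the sets $(S-x)\times\{x\}$ with $(x,S)\in\Omega$. Such a set meets $G$ if and only if $(x,S)\in H(G)$. Thus $\nu$ induces a measure $m$ on $\Omega$ with $m(H(G))=F(G)$ for all $G\in\mathcal{G}$. By \eqref{ker}, $d(P,Q)=m(H(P)\triangle H(Q))$ for all $P,Q\in\mathcal{G}\cap\DD$.

\textit{Step 5: Approximation.} Write any $P\in\DD$ as a countable union of open rectangles $A_i\times B_i$ whose closures are compact subsets of $P$. Let $P_j$ be the union of the first $j$ of them or, in the transitive case, the transitive closure of that union. This closure is a finite union of rectangles $A_i\times B_l$, and transitivity of $P$ gives $\overline{A_i}\times\overline{B_l}\subseteq P$ for each of them. In both cases $P_j\in\mathcal{G}\cap\DD$ and $P_j\uparrow P$. By Axiom C,
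\[
m(H(P))=\lim_j d(\es,P_j)=d(\es,P)<\infty.
\]
So $m$ is admissible, and passing to the limit gives $d=D^m$ on $\DD$.

Finally, we prove uniqueness. For $G\in\mathcal{G}$ and a small cover, $H(G)$ is the union of the sets $H(G|V_i)$. Their intersections have the form $H(G|V)$ with $V$ small, and so have measure $d(\es,G|V)$. By inclusion-exclusion, $d$ determines the finite number $m(H(G))$. Shrinking $G$ to a compact set, we see that $d$ determines $T$, and therefore $m$.
\end{proof}

\section{Future Research}

Two problems remain open. First, Theorem 4.1 shows that Axiom B has solutions other than the $d_f$ on $\Po$ when $n\geq6$, but we have not described them all. By Theorem 3.3, none of them is of negative type.

Second, the semimetrics $D^m$ restrict to continuous total preorders, but our characterization of them uses incomplete preferences, since $P\mapsto P|V$ does not preserve totality. We do not know whether Theorem 5.1 has an analogue stated within the continuous total preorders on a connected space, as Theorem 3.3 is for finite sets.

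\end{document}
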